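\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A kernel- and domain-robust preconditioner for volume-constrained nonlocal diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
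\maketitle

\begin{abstract}
We construct a preconditioner for volume-constrained nonlocal diffusion whose condition number is bounded by an absolute constant. One bound holds for all symmetric nonnegative translation-invariant kernels, all horizons, all bounded domains, all nonnegative reaction coefficients and all dimensions. It applies both to the continuous operator and to its monotone discretizations on Cartesian grids. The preconditioner is a diagonal term plus a sum $\sum_k\theta_k(A+\lambda_k)^{-1}\theta_k$, where $A$ is the unconstrained operator, the shifts $\lambda_k$ are dyadic, and $\{\theta_k^2\}$ is a partition of unity built from the exit time of the underlying jump process. On a bounding grid with $N$ points, it is constructed deterministically in $O(N\log^4N)$ operations and applied by FFTs in $O(N\log^2N)$ operations. For continuous linear elements on unstructured quasi-uniform meshes, we obtain a bound independent of the mesh size, the horizon and the domain, under a nondegeneracy condition at the mesh scale. The proof rests on a Hardy inequality and a Wiener-type estimate, both valid on arbitrary sets.
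\end{abstract}

\section{Introduction}
In a nonlocal diffusion model, points at a positive distance exchange mass at a rate prescribed by a kernel, and boundary conditions are replaced by constraints on a surrounding volume \cite{du2012}. Such models describe jump processes in bounded regions and are the scalar counterpart of peridynamics \cite{silling}. The kernels of interest may be singular or strongly anisotropic. The domains may be porous, or they may be produced by a free boundary or an active-set iteration, so that nothing is known about their regularity.

On a Cartesian grid, the discrete operator can be applied by the fast Fourier transform (FFT) whatever the kernel and the domain. Inverting it is much less well understood. Uniform results for multigrid and sine transform methods concern particular kernels on intervals and boxes \cite{chendeng,hlns,zssz}, and there are obstructions to optimal preconditioning of multilevel Toeplitz matrices within a single transform algebra \cite{nsv}. Riesz operators on convex domains have been treated by penalization \cite{huangsun}, and the fractional Laplacian on Lipschitz domains by a BPX method \cite{bnwx}. For the Laplacian on complicated domains, see \cite{pw,ky}. General solvers for diagonally dominant matrices \cite{st} need no geometry, but they read every nonzero entry, and there may be $N^2$ of these. The randomized algorithm of Jambulapati, Li and Tian \cite[Theorem 2]{jlt} avoids this. For polynomially conditioned graph Laplacians, it reaches condition number $N^{o(1)}$ with $N^{o(1)}$ matrix--vector products and $N^{1+o(1)}$ further operations.

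Our starting point is the work of Lu, Nie, Zhang and Zhang \cite{lnzz}. They show that a Poisson solver plus the mass correction $\beta\delta^2D_h^{-1}$ is robust in the mesh size $h$ and the horizon $\delta$. Their kernel is integrable and bounded below on a ball, their domain is Lipschitz, and $\delta\le\delta_0(\Omega)$. The constants depend on the kernel class and on the domain, and the dependence on the domain cannot be removed (Section \ref{sec6.1}). This leaves the question whether any fast preconditioner can be robust with respect to the kernel and the domain as well.

We answer this question affirmatively. Let $A$ be the operator without constraints, and let $H$ be the constrained operator with a reaction coefficient $V\ge0$. Our preconditioner is
\begin{equation*}
B=\frac{\theta_0^2}{\lambda_0+V}+\sum_{k=1}^J\theta_k(A+\lambda_k)^{-1}\theta_k,
\qquad \lambda_k=2^{-k}\lambda_0,\qquad \sum_{k=0}^J\theta_k^2=1,
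\end{equation*}
where $\lambda_0$ is the total jump rate. In the setting of \cite{lnzz} one has $\lambda_0^{-1}=\beta\delta^2$, so the first term is a localized form of their mass correction. The weights $\theta_k(x)$ are concentrated on the levels for which $1/\lambda_k$ is a typical lifetime of the process started at $x$. They act as a Whitney decomposition adapted to the kernel and the domain together.

The main contributions are the following.
\begin{itemize}
\item[(i)] We prove that $cH^{-1}\preceq B\preceq CH^{-1}$ with absolute constants $c,C>0$ (Theorem \ref{thm:main}). The kernel needs no lower bound, isotropy or scaling, and the domain and $V$ need no regularity.
\item[(ii)] We show that the weights can be computed with the preconditioner itself. This gives a deterministic solver of cost $O(N\log^4N+N\log^2N\log(1/\varepsilon))$, uniformly in all the data (Theorem \ref{thm:cost}).
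\item[(iii)] We transfer the result to continuous linear elements (Theorem \ref{thm:fem}). This covers the setting of \cite{lnzz} with no condition on the domain or the horizon. It also covers all radial kernels in dimension $d\ge2$, integrable or not.
\item[(iv)] We obtain the same description of the Green operator of every symmetric L\'evy generator on every bounded open set (Corollary \ref{cor:levy}). A variant for kernels that are not translation invariant loses one logarithm (Proposition \ref{prop:het}).
\end{itemize}

Several ideas come from earlier work. Ng and Pan \cite{ngpan} combine shifted circulant inverses with diagonal weights to precondition Toeplitz-plus-diagonal matrices, reading the local shift off the diagonal. Extracting a local scale from a solution with constant right-hand side is the idea of the landscape function \cite{fm}. Pointwise factorizations of Dirichlet heat kernels through survival probabilities are known for stable processes in fat sets \cite{bgr}. We ask only for an inequality between quadratic forms, and can then dispense with geometric hypotheses.

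Section \ref{sec2} introduces the problem and states the main theorems. Section \ref{sec3} contains the exit-time estimates, and Section \ref{sec4} the finite element estimates. The theorems are proved in Section \ref{sec5}. Section \ref{sec6} gives examples and extensions, and Section \ref{sec7} draws conclusions.

\section{Nonlocal formulation and kernel- and domain-robust preconditioner}\label{sec2}
\subsection{Nonlocal diffusion problem}\label{sec2.1}
To treat the continuous and discrete problems together, let $\G$ be either $\R^d$ with Lebesgue measure or a finite abelian group with counting measure. Let $\nu$ be a finite nonnegative Borel measure on $\G$ that is invariant under $z\mapsto-z$, and put $\lambda_0=\nu(\G)>0$. With $\Delta_zf=f(\cdot+z)-f$, define
\begin{equation}\label{eq:A}
Af=-\int\Delta_zf\,\nu(dz),\qquad
\Gamma(f)=\frac12\int|\Delta_zf|^2\,\nu(dz),\qquad
\cE(f)=\int_\G\Gamma(f)=\ip{Af}{f}.
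\end{equation}
Let $\Omega\subset\G$ be a bounded Borel set of positive measure, and let $V\ge0$ be a bounded Borel function on $\Omega$. Functions on $\Omega$ are extended by zero. After lifting the exterior data, the volume-constrained problem is $Hu=f$ in $L^2(\Omega)$, where
\begin{equation}\label{eq:H}
Hu=1_\Omega Au+Vu,\qquad
\cH(u)=\ip{Hu}{u}=\cE(u)+\int_\Omega Vu^2 .
\end{equation}
The model of \cite{lnzz} corresponds to $V=0$ and $\nu(dz)=2\delta^{-d-2}\rho(z/\delta)\,dz$. We write $\|\cdot\|$ for the $L^2$ norm, $\preceq$ for the order of quadratic forms, and
\begin{equation*}
D=\lambda_0+V,\qquad\text{so that}\qquad H\preceq2D .
\end{equation*}

Our only standing hypothesis is that $H$ is coercive. If $\Omega\cap(\Omega+nz)=\emptyset$ for an integer $n\geq1$, then
\begin{equation}\label{eq:poincare}
2\|u\|^2=\|\Delta_{nz}u\|^2\le n^2\|\Delta_zu\|^2\qquad\forall u\in L^2(\Omega).
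\end{equation}
Hence coercivity is automatic on $\R^d$ unless $\nu$ is concentrated at the origin.

\subsection{Grid and finite element discretizations}\label{sec2.2}
Let $\mu\ne0$ be a symmetric nonnegative measure on $\R^d\setminus\{0\}$ with $\int\min\{1,|z|^2\}\,d\mu<\infty$. Its energy and its symbol are
\begin{equation}\label{eq:a}
a(u)=\frac12\int\|\Delta_zu\|^2\mu(dz)=\int\Psi(\xi)|\widehat u(\xi)|^2d\xi,
\qquad \Psi(\xi)=\int(1-\cos\xi\cdot z)\,\mu(dz).
\end{equation}

By a \emph{grid matrix} we mean a matrix of the form
\begin{equation}\label{eq:grid}
(Hu)_x=\sum_{z\in\Z^d\setminus\{0\}}\nu_z(u_x-u_{x+z})+V_xu_x,
\qquad x\in\Omega\subset\{1,\dots,n\}^d,
\end{equation}
where $n\ge2$, the weights $\nu_z=\nu_{-z}\ge0$ are summable, $V\ge0$, and $u=0$ outside $\Omega$. The asymptotically compatible difference schemes of \cite{dtty,lmgz} have this form. So does the piecewise constant Galerkin matrix of \eqref{eq:a} on a Cartesian mesh, whenever $\int\min\{1,|z|\}\,d\mu<\infty$.

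Weights with $|z|_\infty\ge n$ affect only the diagonal, and we move them into $V$. We exclude the trivial case in which no weight remains. Let $n'\in[2n,4n)$ be a power of two. Then \eqref{eq:grid} coincides with \eqref{eq:H} on $\G=(\Z/n'\Z)^d$. We put $N=|\G|$. Both $H$ and $(A+\lambda)^{-1}$ can be applied in $O(N\log N)$ operations. Moreover, \eqref{eq:poincare}, used on $\Z^d$, gives
\begin{equation}\label{eq:lmin}
H\succeq\lambda_0n^{-2}I .
\end{equation}

For continuous elements, let $\mathcal T_h$ be a finite conforming simplicial mesh in $\R^d$. Assume that each element has diameter at most $h$ and contains a ball of radius $\varrho h$. Choose any nonempty set of \emph{free} vertices $p_i$ in the interior of the meshed region, and call all other vertices \emph{constrained}. Let $S_h$ be the span of the nodal functions $\phi_i$ of the free vertices, extended by zero. Let $A_h$ be the matrix of $a$ in this basis, and put
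\begin{equation*}
\Lambda_h=\int\min\{1,|z|^2/h^2\}\,\mu(dz).
\end{equation*}
The following condition is used only for continuous elements.

\begin{assumption}[Nondegeneracy at the mesh scale]\label{ass}
There is $\eta>0$ such that $\Psi(\xi)\ge\eta\Lambda_h$ whenever $|\xi|\ge1/h$.
\end{assumption}

Section \ref{sec6.2} verifies this condition, uniformly in $h$ and $\delta$, for the kernels of \cite{lnzz} and for all radial kernels in dimension $d\geq2$.

We attach a grid matrix to $S_h$ as follows. For $x\in h\Z^d$, let $Q_x=x+[-h/2,h/2)^d$, and set
\begin{equation*}
\Omega_h=\Bigl\{x\in h\Z^d:\ \sum\nolimits_i\phi_i=1\text{ on }Q_x\Bigr\}.
\end{equation*}
For $g\in\R^{\Omega_h}$, let $\bar g$ equal $g_x$ on $Q_x$ for $x\in\Omega_h$, and zero elsewhere. Put $\Pi g=\sum_i\bar g(p_i)\phi_i$. Let $z_h$ be the point of $h\Z^d$ nearest to $z$, with ties rounded toward zero. Then
\begin{equation}\label{eq:Th}
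h^dg^TT_hg=\Lambda_h\sum_{j=1}^d\|\Delta_{he_j}\bar g\|^2+\frac12\int_{|z|>h}\|\Delta_{z_h}\bar g\|^2\mu(dz)
\end{equation}
defines a grid matrix $T_h$ on $\Omega_h$, after rescaling and translating the lattice.

\subsection{Kernel- and domain-robust preconditioner}
We return to the setting of Section \ref{sec2.1}. For $\lambda>0$, define three functions on $\G$ by
\begin{equation}\label{eq:chi}
\chi_\lambda=\lambda(H+\lambda)^{-1}1_\Omega,\qquad
q_\lambda=1-\chi_\lambda,\qquad
\gamma_\lambda=4\lambda^2(A+2\lambda)^{-2}q_\lambda .
\end{equation}
They take values in $[0,1]$, and $q_\lambda=1$ outside $\Omega$. Fix an integer $J\ge1$ and put $\lambda_k=2^{-k}\lambda_0$. An index $k$ will stand for the parameter $\lambda_k$. On $\Omega$, define
\begin{equation}\label{eq:w}
w_0=q_0,\qquad w_k=\chi_k^2q_k\sqrt{\gamma_k}\quad(0<k<J),\qquad w_J=\chi_J,\qquad
\theta_k=\frac{w_k}{|w|},
\end{equation}
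where $|w|^2=\sum_kw_k^2$. Lemma \ref{lem:wiener} shows that $|w|$ is bounded away from zero. For $s\ge0$, the preconditioner is
\begin{equation}\label{eq:B}
B_J(s)=\theta_0(D+s)^{-1}\theta_0+\sum_{k=1}^J\theta_k(A+\lambda_k+s)^{-1}\theta_k .
\end{equation}
The stationary problem corresponds to $s=0$. The weights do not depend on $s$, so they also serve implicit time stepping with any step size.

\begin{theorem}[kernel and domain robustness]\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $\G,\nu,\Omega,V$ as in Section \ref{sec2.1}, all $J\ge1$ and all $s\ge0$,
\begin{equation}\label{eq:main}
c\,(H+\lambda_J+s)^{-1}\preceq B_J(s)\preceq C\,(H+\lambda_J+s)^{-1}.
\end{equation}
In particular, if $H\succeq\lambda_JI$, then
\begin{equation*}
\sigma\bigl(B_J(s)^{1/2}(H+s)B_J(s)^{1/2}\bigr)\subset[c/2,C].
\end{equation*}
\end{theorem}

By \eqref{eq:lmin}, the choice $J=\lceil2\log_2n\rceil$ suffices for every grid matrix. In the next theorem we count exact arithmetic operations, comparisons and square roots.

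\begin{theorem}[complexity]\label{thm:cost}
Let $H$ be a grid matrix and $J=\lceil2\log_2n\rceil$. A deterministic algorithm computes, in $O(N\log^4N)$ operations, weights $\widetilde\theta_k$ with the following property. The matrix $\widetilde B$ given by \eqref{eq:B} with these weights and $s=0$ satisfies
\begin{equation*}
\sigma\bigl(\widetilde B^{1/2}H\widetilde B^{1/2}\bigr)\subset[c/8,4C],
\end{equation*}
and it can be applied in $O(N\log^2N)$ operations. Consequently, preconditioned conjugate gradients (PCG) solve $Hu=f$ to relative energy error $\varepsilon\le1/2$ in $O(N\log^2N\log(1/\varepsilon))$ further operations. All implied constants are absolute.
\end{theorem}

\begin{theorem}[continuous elements]\label{thm:fem}
Suppose that Assumption \ref{ass} holds, and let $\widetilde B$ be the preconditioner of Theorem \ref{thm:cost} for $T_h$. Put
\begin{equation*}
B_h=h^{-d}\bigl(\Lambda_h^{-1}I+\Pi\widetilde B\Pi^T\bigr),
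\end{equation*}
omitting the second term if $\Omega_h$ is empty. Then $\sigma(B_h^{1/2}A_hB_h^{1/2})\subset[c',C']$, where $c',C'>0$ depend only on $d$, $\varrho$ and $\eta$.
\end{theorem}

The three theorems are proved in Section \ref{sec5}.

\section{Exit-time estimates}\label{sec3}
The aim of this section is to show that multiplication by the vector $(\theta_k)$ is bounded in the energy $\cH$. Here $\lesssim$ denotes an inequality up to an absolute constant. We abbreviate
\begin{equation*}
y=x+z,\qquad [f]=f(y)-f(x),\qquad \iint F=\int_\G\int F(x,y)\,\nu(dz)\,dx .
\end{equation*}
The double integral is invariant under the exchange of $x$ and $y$. The resolvents of $A$ and $H$ are given by Neumann series with nonnegative terms. They therefore act on bounded Borel functions and preserve positivity, and \eqref{eq:chi} is understood pointwise.

Let $X_t$ be the random walk that jumps at rate $\lambda_0$ with step distribution $\nu/\lambda_0$. Its semigroup is $P_t=e^{-tA}$. Let $\tau$ be the first time at which $X_t\notin\Omega$ or $\int_0^tV(X_r)\,dr$ exceeds an independent standard exponential variable. Then $\tau>0$ almost surely when $X_0\in\Omega$, and the Feynman--Kac formula gives
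\begin{equation}\label{eq:FK}
q_\lambda(x)=\E_xe^{-\lambda\tau}.
\end{equation}
In particular, $q_\lambda$ is nonincreasing in $\lambda$. By \eqref{eq:chi}, and since $A\chi_\lambda\le0$ outside $\Omega$,
\begin{equation}\label{eq:Achi}
H\chi_\lambda=\lambda q_\lambda\ \text{ on }\Omega,\qquad A\chi_\lambda\le\lambda q_\lambda\ \text{ on }\G .
\end{equation}

We first record that $\chi_\lambda$ is a good cutoff function. Resolvents are used in this way in the theory of Dirichlet forms; see \cite{ab}.

\begin{lemma}\label{lem:cutoff}
For $\lambda>0$, $f\in L^2(\G)$ and $u\in L^2(\Omega)$,
\begin{equation}\label{eq:cutoff}
\cH(\chi_\lambda f)+\lambda\|\chi_\lambda f\|^2\le\cE(f)+\lambda\|f\|^2,
\qquad \cH(\chi_\lambda u)\le2\cH(u).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ be bounded and vanish outside $\Omega$. Integrating the identity $[\varphi f]^2=\varphi(x)\varphi(y)[f]^2+[\varphi][\varphi f^2]$ gives the ground state representation
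\begin{equation}\label{eq:gs}
\cH(\varphi f)=\frac12\iint\varphi(x)\varphi(y)[f]^2+\int_\Omega f^2\varphi H\varphi .
\end{equation}
Take $\varphi=\chi_\lambda$. By \eqref{eq:Achi}, the last integral equals $\lambda\int\chi_\lambda q_\lambda f^2$. Since $\chi_\lambda q_\lambda+\chi_\lambda^2\le1$, the first inequality follows.

On $\Omega$ we have $\chi_\lambda\ge\lambda/(D+\lambda)$, so we may take $f=u/\chi_\lambda$. This gives $\lambda\int q_\lambda u^2\le\cH(u)$. Taking $f=u$ then proves the second inequality.
\end{proof}

Thus each function $\lambda q_\lambda$ is a Hardy weight. The next lemma shows that, once $q_\lambda$ is squared, these weights can be summed over all scales without loss. For Laplace and fractional energies, Hardy inequalities on arbitrary open sets with a capacitary distance were recently obtained in \cite{cxyyz,cfxyyz}. The second half of our proof is Maz'ya's truncation argument \cite{mazya}.

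\begin{lemma}\label{lem:hardy}
Let $W=\sum_{k=0}^J\lambda_kq_k^2$. Then $\int Wu^2\le24\,\cH(u)$ for every $u\in L^2(\Omega)$.
\end{lemma}
\begin{proof}
Put $\overline W=\int_0^\infty q_\lambda^2\,d\lambda$. Monotonicity in $\lambda$ gives $W\le2\overline W$. We claim that, for every Borel set $K\subset\Omega$,
\begin{equation}\label{eq:cap}
\int_K\overline W\le\cH(\varphi)\qquad\text{whenever }\varphi\in L^2(\Omega)\text{ and }\varphi=1\text{ on }K.
\end{equation}
Let $b=H1_\Omega\ge0$, so that $q_\lambda=(H+\lambda)^{-1}b$ on $\Omega$. Let $H'$ and $b'$ be the restrictions of $H$ and $b$ to $\Omega\setminus K$, and put $r_\lambda=(H'+\lambda)^{-1}b'$. Comparing the Neumann series gives $0\le r_\lambda\le q_\lambda$. Since $\int_0^\infty(H+\lambda)^{-2}d\lambda=H^{-1}$, and likewise for $H'$,
\begin{equation*}
\int_K\overline W\le\int_0^\infty\bigl(\|1_\Omega q_\lambda\|^2-\|r_\lambda\|^2\bigr)d\lambda
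=\ip{H^{-1}b}{b}-\ip{(H')^{-1}b'}{b'}.
\end{equation*}
The first term on the right equals $\cH(1_\Omega)$. The function $\psi=1_\Omega-\varphi$ vanishes on $K$, so $\ip{(H')^{-1}b'}{b'}\ge2\ip{H1_\Omega}{\psi}-\cH(\psi)$. The difference is therefore at most $\cH(1_\Omega-\psi)=\cH(\varphi)$, which proves \eqref{eq:cap}.

For $j\in\Z$, let $K_j=\{|u|>2^j\}$ and $u_j=\min\{(|u|-2^{j-1})_+,2^{j-1}\}$. Then $\sum_ju_j=|u|$, and the increments $[u_j]$ all have the same sign. Hence $\sum_j\cH(u_j)\le\cH(u)$. Also $u^2\le3\sum_j4^j1_{K_j}$, and $2^{1-j}u_j=1$ on $K_j$. By \eqref{eq:cap}, $\int\overline Wu^2\le12\sum_j\cH(u_j)\le12\cH(u)$.
\end{proof}

Translation invariance enters only through the next lemma. Its first part is the standard semigroup interpolation argument under nonnegative curvature \cite{bgl}.

\begin{lemma}\label{lem:smooth}
For a Borel function $0\le f\le1$ and $0<r\le t$,
\begin{equation}\label{eq:var}
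\E_x\bigl(P_{t-r}f(X_r)-P_tf(x)\bigr)^2\le\frac rt\,P_tf(x),\qquad
\Gamma(P_tf)\le\frac{P_tf}{2t}.
\end{equation}
Moreover, for every $\lambda>0$,
\begin{equation}\label{eq:gamma}
\gamma_\lambda\le4q_\lambda,\qquad A\gamma_\lambda\le4\lambda q_\lambda,\qquad
\Gamma(\gamma_\lambda)\le\lambda\gamma_\lambda,\qquad\Gamma(\sqrt{\gamma_\lambda})\le\lambda .
\end{equation}
\end{lemma}
\begin{proof}
The expectation in \eqref{eq:var} equals $F(r)=P_r\bigl((P_{t-r}f)^2\bigr)(x)-(P_tf(x))^2$. From
\begin{equation}\label{eq:square}
A(g^2)=2gAg-2\Gamma(g)
\end{equation}
we get $F'(r)=2P_r\Gamma(P_{t-r}f)(x)$. The semigroup commutes with $\Delta_z$, so Jensen's inequality gives $\Gamma(P_rg)\le P_r\Gamma(g)$. Hence $F'$ is nondecreasing. Since $F(0)=0$ and $F(t)\le P_tf(x)$, convexity yields $F(r)\le(r/t)P_tf(x)$ and $F'(0)\le P_tf(x)/t$. This proves \eqref{eq:var}.

We drop the index $\lambda$ and put $S=2\lambda(A+2\lambda)^{-1}$. By \eqref{eq:Achi}, $(A+2\lambda)q\ge\lambda q$, and so $Sq\le2q$. Therefore $\gamma=S^2q\le4q$ and $A\gamma=2\lambda(Sq-\gamma)\le4\lambda q$. Next,
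\begin{equation}\label{eq:p}
\gamma=\int_0^\infty p(t)P_tq\,dt,\qquad p(t)=4\lambda^2te^{-2\lambda t}.
\end{equation}
The Minkowski and Cauchy--Schwarz inequalities, together with \eqref{eq:var}, give
\begin{equation*}
\Gamma(\gamma)\le\Bigl(\int_0^\infty p(t)\sqrt{\frac{P_tq}{2t}}\,dt\Bigr)^2\le\gamma\int_0^\infty\frac{p(t)}{2t}\,dt=\lambda\gamma .
\end{equation*}
If $\gamma(x)>0$, the last bound in \eqref{eq:gamma} follows from $[\sqrt\gamma]^2\le[\gamma]^2/\gamma(x)$. If $\gamma(x)=0$, then $\Gamma(\gamma)(x)=0$, and hence $\Gamma(\sqrt\gamma)(x)=0$.
\end{proof}

Roughly, $\gamma_k(x)$ is the probability that the unconstrained walk meets the constraint at time scale $1/\lambda_k$. Thus $\sum_k\gamma_k$ is an analogue of the Wiener series. The next lemma says that this series accumulates a mass of order one over the scales at which the walk is typically absorbed.

\begin{lemma}\label{lem:wiener}
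There are absolute constants $c_1,C_1>0$ such that
\begin{equation}\label{eq:wiener}
\sum_{k=0}^J\chi_k^2\gamma_k\le C_1\ \text{ on }\G,\qquad |w|\ge c_1\ \text{ on }\Omega .
\end{equation}
\end{lemma}
\begin{proof}
The sum vanishes outside $\Omega$. Fix $x\in\Omega$ and $\lambda,t>0$, and put
\begin{equation*}
m=P_tq_\lambda(x),\qquad \pi=\Prob_x(\tau>t),\qquad
\vartheta=\E_x[q_\lambda(X_t);\tau>t]=\E_x[e^{-\lambda(\tau-t)};\tau>t].
\end{equation*}
The last equality follows from \eqref{eq:FK} and the Markov property. Note that $\vartheta\le m\le1$, and that
\begin{equation}\label{eq:g0}
\int_0^\infty p(t)\vartheta\,dt=\E_xg_0(\lambda\tau),\qquad g_0(\alpha)=4e^{-\alpha}\int_0^\alpha re^{-r}dr .
\end{equation}

We first prove the upper bound. Since $q_\lambda(X_t)-m$ has mean zero,
\begin{equation*}
m\pi-\vartheta=\sum_{j\ge0}\E_x[q_\lambda(X_t)-m;E_j],\qquad E_j=\{2^{-j-1}t<\tau\le2^{-j}t\}.
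\end{equation*}
The event $E_j$ is determined by the exponential variable and the path up to time $r=2^{-j}t$. In the $j$th term we may therefore replace $q_\lambda(X_t)$ by $P_{t-r}q_\lambda(X_r)$. By \eqref{eq:var}, that term is at most $(2^{-j}m\,\Prob_x(E_j))^{1/2}$. Since $2^{-j}<2\tau/t$ on $E_j$,
\begin{equation*}
m\pi-\vartheta\le\Bigl(m\sum_{j\ge0}2^{-j/2}\Bigr)^{1/2}\Bigl(\sum_{j\ge0}2^{-j/2}\Prob_x(E_j)\Bigr)^{1/2}\le\sqrt{m\ell},
\qquad \ell=5\,\E_x\bigl[\sqrt{\tau/t};\tau\le t\bigr].
\end{equation*}
Multiplying by $\pi$ and using Young's inequality gives $m\pi^2\le2\vartheta+\ell$. By \eqref{eq:FK}, $\chi_\lambda(x)\le\pi+\E_x[\min\{1,\lambda\tau\};\tau\le t]$. Consequently,
\begin{equation*}
\chi_\lambda(x)^2m\le4\vartheta+\E_x\bigl[10\sqrt{\tau/t}+2\lambda\tau;\tau\le t\bigr].
\end{equation*}
We integrate against $p(t)\,dt$ and use \eqref{eq:p} and \eqref{eq:g0}. This gives $\chi_\lambda(x)^2\gamma_\lambda(x)\le\E_xg_1(\lambda\tau)$, where
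\begin{equation*}
g_1(\alpha)=4g_0(\alpha)+\int_\alpha^\infty\bigl(10\sqrt{\alpha/r}+2\alpha\bigr)4re^{-2r}dr\lesssim\sqrt\alpha\,e^{-\alpha/2}.
\end{equation*}
The sum $\sum_{k\in\Z}g_1(2^{-k}\alpha)$ is bounded uniformly in $\alpha$, and the upper bound follows.

For the lower bound, choose quartiles $0<t_-\le t_+\le\infty$ of $\tau$, so that
\begin{equation*}
\Prob_x(\tau\le t_-)\ge\tfrac14,\qquad\Prob_x(\tau\ge t_+)\ge\tfrac14,\qquad\Prob_x(t_-\le\tau\le t_+)\ge\tfrac12 .
\end{equation*}
By \eqref{eq:FK}, $q_k(x)\ge e^{-2}/4$ if $\lambda_kt_-<2$, and $\chi_k(x)\ge1/8$ if $\lambda_kt_+\ge1$. Thus $w_0(x)\gtrsim1$ if $\lambda_1t_-<1$, and $w_J(x)\gtrsim1$ if $\lambda_Jt_+\ge1$.

In the remaining case, the intervals $I_k=[1/\lambda_k,2/\lambda_k)$ with $0<k<J$ cover $[t_-,t_+]$. If $I_k$ meets $[t_-,t_+]$, both lower bounds above apply at level $k$. Moreover, $g_0\ge1/8$ on $[1,2]$, so \eqref{eq:p}, \eqref{eq:g0} and $\vartheta\le m$ give $\gamma_k(x)\ge\Prob_x(\tau\in I_k)/8$. Summing over these levels yields $|w(x)|^2\gtrsim\Prob_x(t_-\le\tau\le t_+)\ge1/2$.
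\end{proof}

Lemma \ref{lem:cutoff} controls the increments of one cutoff at a time. With the factors $\gamma_k$, all levels can be controlled together.

\begin{lemma}\label{lem:grad}
Let $Z=\sum_{k=0}^J\gamma_k\Gamma(\chi_k)$. Then $\int Zu^2\lesssim\cH(u)$ for every $u\in L^2(\Omega)$.
\end{lemma}
\begin{proof}
Put $\Phi_k=1-\chi_k^2$, so that $0\le\Phi_k\le2q_k$. By \eqref{eq:square} and \eqref{eq:Achi}, $A\Phi_k\ge2\Gamma(\chi_k)-2\lambda_kq_k$. With \eqref{eq:gamma}, this gives
\begin{equation*}
\gamma_kA\Phi_k-\Phi_kA\gamma_k\ge2\gamma_k\Gamma(\chi_k)-16\lambda_kq_k^2 .
\end{equation*}
Summing over $k$, we obtain
\begin{equation}\label{eq:flux}
2Z(x)\le16W(x)+\int Y(x,y)\,\nu(dz),\qquad
Y=\sum_kY_k,\quad Y_k=\Phi_k(x)\gamma_k(y)-\gamma_k(x)\Phi_k(y).
\end{equation}
We claim that the antisymmetric flux $Y$ satisfies
\begin{equation}\label{eq:Y}
\int Y(x,y)^2\,\nu(dz)\lesssim Z(x)+W(x).
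\end{equation}

To see this, write $Y_k=\Phi_k(x)[\gamma_k]-\gamma_k(x)[\Phi_k]$. We have $|[\Phi_k]|=(\chi_k(x)+\chi_k(y))|[\chi_k]|\le1$ and
\begin{equation*}
\gamma_k(x)\le\chi_k(x)\gamma_k(x)+\min\{\gamma_k(x),\gamma_k(y)\}+q_k(x)|[\gamma_k]| .
\end{equation*}
With $b_k=\chi_k\sqrt{\gamma_k}$, it follows that
\begin{equation*}
|Y_k|\le\bigl(3b_k(x)+b_k(y)\bigr)\sqrt{\gamma_k(x)}\,|[\chi_k]|+3q_k(x)|[\gamma_k]| .
\end{equation*}
By \eqref{eq:wiener}, $\sum_kb_k^2\le C_1$ everywhere. We apply the Cauchy--Schwarz inequality to the sum of the first terms. To the sum of the second terms we apply Minkowski's inequality and \eqref{eq:gamma}. The result is
\begin{equation*}
\Bigl(\int Y^2\,\nu(dz)\Bigr)^{1/2}\lesssim\sqrt{Z(x)}+\sum_kq_k(x)\sqrt{\lambda_k\gamma_k(x)} .
\end{equation*}
In the last sum, the levels with $\chi_k(x)\ge1/2$ contribute at most $2\sum_k\sqrt{\lambda_k}\,q_kb_k\le2\sqrt{C_1W}$. If there are other levels, let $l$ be the first of them. Then $q_l(x)>1/2$, and they contribute at most $\sum_{k\ge l}\sqrt{\lambda_k}\le7q_l\sqrt{\lambda_l}\le7\sqrt W$. This proves \eqref{eq:Y}.

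Now multiply \eqref{eq:flux} by $u(x)^2$ and integrate. All integrals are finite, because $Z$, $W$ and $Y$ are bounded. Antisymmetry gives $\iint u(x)u(y)Y=0$. Hence, by \eqref{eq:Y},
\begin{equation*}
\iint u(x)^2Y=-\iint u(x)[u]Y\lesssim\cE(u)^{1/2}\Bigl(\int(Z+W)u^2\Bigr)^{1/2}.
\end{equation*}
Young's inequality now gives $\int Zu^2\lesssim\cE(u)+\int Wu^2$, and Lemma \ref{lem:hardy} completes the proof.
\end{proof}

We can now show that the partition \eqref{eq:w} splits the energy in both directions.

\begin{theorem}\label{thm:split}
For $f=(f_0,\dots,f_J)\in L^2(\Omega)\times L^2(\G)^J$, put
\begin{equation*}
\mathcal A(f)=\ip{Df_0}{f_0}+\sum_{k=1}^J\bigl(\cE(f_k)+\lambda_k\|f_k\|^2\bigr).
\end{equation*}
Then, for all such $f$ and all $u\in L^2(\Omega)$,
\begin{equation}\label{eq:split}
\mathcal A(\theta_0u,\dots,\theta_Ju)\lesssim\cH(u)+\lambda_J\|u\|^2,\qquad
\cH\Bigl(\sum_{k=0}^J\theta_kf_k\Bigr)\lesssim\mathcal A(f).
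\end{equation}
\end{theorem}
\begin{proof}
Write $u_\wedge=\min\{|u(x)|,|u(y)|\}$, which vanishes unless both points lie in $\Omega$. Call a vector-valued function $F$ on $\Omega$ \emph{admissible} if
\begin{equation*}
|F|\lesssim1\qquad\text{and}\qquad\iint u_\wedge^2|[F]|^2\lesssim\cH(u)\quad\forall u\in L^2(\Omega).
\end{equation*}
Extend $\cH$ to vector-valued functions $G$ by summing over components, so that $\cH(|G|)\le\cH(G)$. We have $|[F\cdot G]|\le\sup|F|\,|[G]|+|G|_\wedge|[F]|$, and similarly for $[Fu]$. Hence every admissible $F$ satisfies
\begin{equation}\label{eq:mult}
\cH(Fu)\lesssim\cH(u),\qquad\cH(F\cdot G)\lesssim\cH(G).
\end{equation}

Define $v_0=q_0$, $v_k=\chi_kq_k\sqrt{\gamma_k}$ for $0<k<J$, and $v_J=1$. Then $w_k=\chi_kv_k$ for $k\ge1$. We show that $v$ and $w$ are admissible. They are bounded by \eqref{eq:wiener}. For the components $k=0,J$, it suffices to combine $u_\wedge|[\chi_k]|\le|[\chi_ku]|+|[u]|$ with Lemma \ref{lem:cutoff}.

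For the other components, note that $t(1-t)$ and $t^2(1-t)$ are $1$-Lipschitz on $[0,1]$ and bounded by $1-t$. Therefore
\begin{equation*}
\max\{|[v_k]|,|[w_k]|\}\le\sqrt{\gamma_k(y)}\,|[\chi_k]|+q_k(x)\,|[\sqrt{\gamma_k}]| .
\end{equation*}
We use $u_\wedge\le|u(y)|$ with the first term and $u_\wedge\le|u(x)|$ with the second. Then \eqref{eq:gamma} and Lemmas \ref{lem:hardy} and \ref{lem:grad} give
\begin{equation*}
\iint u_\wedge^2\sum_{0<k<J}\bigl([v_k]^2+[w_k]^2\bigr)\lesssim\int(Z+W)u^2\lesssim\cH(u).
\end{equation*}
Thus $v$ and $w$ are admissible. Since $|w|\ge c_1$, the increments of $\theta=w/|w|$ and of $v/|w|$ between points of $\Omega$ are $\lesssim|[v]|+|[w]|$. These two functions are therefore admissible as well.

For $k<J$ we have $\theta_k\le q_k/c_1$. Hence, by \eqref{eq:mult} and Lemma \ref{lem:hardy},
\begin{equation*}
\mathcal A(\theta u)\le\cH(\theta u)+\int\sum_k\lambda_k\theta_k^2u^2\lesssim\cH(u)+\int Wu^2+\lambda_J\|u\|^2\lesssim\cH(u)+\lambda_J\|u\|^2 .
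\end{equation*}
Finally, put $G=(f_0,\chi_1f_1,\dots,\chi_Jf_J)$. Lemma \ref{lem:cutoff} and $H\preceq2D$ give $\cH(G)\le2\mathcal A(f)$. Since $\sum_k\theta_kf_k=(v/|w|)\cdot G$, the second inequality in \eqref{eq:split} follows from \eqref{eq:mult}.
\end{proof}

\section{Finite element estimates}\label{sec4}
We now compare the energy on $S_h$ with the grid matrix $T_h$ of \eqref{eq:Th}. In this section, the constants in $\lesssim$ and $\simeq$ depend only on $d$, $\varrho$ and $\eta$. For $f\in L^2(\R^d)$, define two seminorms by
\begin{equation}\label{eq:star}
\omega(f)=\sup_{|z|\le h}\|\Delta_zf\|,\qquad
\|f\|_*^2=\Lambda_h\omega(f)^2+\int_{|z|>h}\|\Delta_zf\|^2\mu(dz)\le8\Lambda_h\|f\|^2 .
\end{equation}

\begin{lemma}\label{lem:equiv}
Under Assumption \ref{ass}, for $u\in S_h$ and $g\in\R^{\Omega_h}$,
\begin{equation*}
h\|\nabla u\|\lesssim\omega(u),\qquad a(u)\simeq\|u\|_*^2,\qquad h^dg^TT_hg\simeq\|\bar g\|_*^2 .
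\end{equation*}
\end{lemma}
\begin{proof}
Let $z=\varrho he_j/2$. Each element contains a ball of radius $\varrho h/2$ on which $\Delta_zu=z\cdot\nabla u$. Summing over the elements and over $j$ proves the first bound. Using $\|\Delta_zu\|\le|z|\|\nabla u\|$ for $|z|\le h$, we deduce that $a(u)\lesssim\|u\|_*^2$.

For integers $l\ge1$ we have $\Psi(l\xi)\le l^2\Psi(\xi)$. Taking $l=\lceil1/(h|\xi|)\rceil$, Assumption \ref{ass} gives $\Psi(\xi)\ge\frac14\eta\Lambda_h\min\{1,h^2|\xi|^2\}$. Plancherel's identity then yields $\Lambda_h\omega(u)^2\lesssim a(u)$, and so $\|u\|_*^2\lesssim a(u)$.

For $|t|\le h$ we have $\|\Delta_{te_j}\bar g\|^2=(|t|/h)\|\Delta_{he_j}\bar g\|^2$. It follows that $\omega(\bar g)^2\simeq\sum_j\|\Delta_{he_j}\bar g\|^2$ and that $\bigl|\|\Delta_z\bar g\|-\|\Delta_{z_h}\bar g\|\bigr|\le\|\Delta_{z-z_h}\bar g\|\lesssim\omega(\bar g)$. Since $\mu(\{|z|>h\})\le\Lambda_h$, the last equivalence follows.
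\end{proof}

\begin{lemma}\label{lem:transfer}
For $u\in S_h$, let $Eu\in\R^{\Omega_h}$ be the vector of values of $u$ on $\Omega_h$. Under Assumption \ref{ass}, for all $u\in S_h$ and $g\in\R^{\Omega_h}$,
\begin{equation*}
a(u)\lesssim\Lambda_h\|u\|^2,\qquad a(\Pi g)\lesssim h^dg^TT_hg,\qquad
h^d(Eu)^TT_h(Eu)+\Lambda_h\|u-\Pi Eu\|^2\lesssim a(u).
\end{equation*}
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lem:equiv} and \eqref{eq:star}. For the others, we show that
\begin{equation}\label{eq:approx}
\|u-\overline{Eu}\|\lesssim\omega(u),\qquad\|\Pi g-\bar g\|\lesssim\omega(\bar g).
\end{equation}
If $x\in\Omega_h$, then $\overline{Eu}=u(x)$ on $Q_x$. If $x\notin\Omega_h$, then $Q_x$ contains a point that lies outside the mesh or in an element with a constrained vertex. In that case $u$ has a zero within distance $h$ of $Q_x$. In both cases, $|u-\overline{Eu}|\lesssim h\sup|\nabla u|$ on $Q_x$, where the supremum is taken over the $h$-neighborhood of $Q_x$. Each element has volume comparable to $h^d$ and meets a bounded number of these neighborhoods. Hence $\|u-\overline{Eu}\|\lesssim h\|\nabla u\|\lesssim\omega(u)$.

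By the definition of $\Omega_h$, the function $\bar g$ vanishes outside the mesh and at all constrained vertices. Thus $\Pi g$ interpolates $\bar g$ at every vertex. Consequently, $|\Pi g-\bar g|\le\max_z|\Delta_z\bar g|$ pointwise, where $z$ ranges over the vectors of $h\Z^d$ with $|z|\le(1+\sqrt d)h$. This proves \eqref{eq:approx}.

The triangle inequality, \eqref{eq:star} and \eqref{eq:approx} give $\|\Pi g\|_*\lesssim\|\bar g\|_*$ and $\|\overline{Eu}\|_*\lesssim\|u\|_*$. They also give $\Lambda_h\|u-\Pi Eu\|^2\lesssim\|u\|_*^2+\|\overline{Eu}\|_*^2$. Lemma \ref{lem:equiv} converts these bounds into the stated ones.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:fem}}\label{sec5}
We use Nepomnyaschikh's fictitious space lemma; see \cite{xu}.

\begin{lemma}\label{lem:fict}
Let $\mathbb A$ and $M$ be bounded, symmetric and coercive operators on Hilbert spaces $\mathscr X$ and $\mathscr Y$, and let $R:\mathscr X\to\mathscr Y$ be bounded and linear. Suppose that $\ip{MRf}{Rf}\le C_2\ip{\mathbb Af}{f}$ for all $f$. Suppose also that every $u\in\mathscr Y$ equals $Rf$ for some $f$ with $\ip{\mathbb Af}{f}\le C_3\ip{Mu}{u}$. Then
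\begin{equation*}
C_3^{-1}M^{-1}\preceq R\mathbb A^{-1}R^*\preceq C_2M^{-1}.
\end{equation*}
\end{lemma}
\begin{proof}
Compare $\ip{R\mathbb A^{-1}R^*r}{r}=\sup_f\ip{r}{Rf}^2/\ip{\mathbb Af}{f}$ with $\ip{M^{-1}r}{r}=\sup_u\ip{r}{u}^2/\ip{Mu}{u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbb A$ be the block diagonal operator of the form $\mathcal A$ in Theorem \ref{thm:split}, and put $Rf=\sum_k\theta_kf_k$. Then $B_J(s)=R(\mathbb A+s)^{-1}R^*$. Since $|\theta|=1$, we have $R(\theta u)=u$, $\|\theta u\|=\|u\|$ and $\|Rf\|\le\|f\|$. Also $\lambda_J\|f\|^2\le\mathcal A(f)$. By \eqref{eq:split}, the hypotheses of Lemma \ref{lem:fict} therefore hold for $\mathbb A+s$ and $M=H+\lambda_J+s$, with absolute constants. This proves \eqref{eq:main}. If $H\succeq\lambda_JI$, then $H+s\preceq M\preceq2(H+s)$, which gives the spectral inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
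The preconditioner with $L$ levels uses only $\chi_0,\dots,\chi_L$, and it can be used to compute $\chi_{L+1}$. We first determine the accuracy that is needed. Let $\epsilon=\epsilon_04^{-J}$, where $\epsilon_0$ is a small absolute constant. Suppose that, for some $1\le L\le J$, we have functions $\widetilde\chi_k:\Omega\to[0,1]$ with
\begin{equation}\label{eq:acc}
|\widetilde\chi_k-\chi_k|\le\epsilon\sqrt{\lambda_0/D},\qquad0\le k\le L .
\end{equation}
Form $\widetilde q_k,\widetilde\gamma_k,\widetilde v,\widetilde w,\widetilde\theta,\widetilde R$ and $\widetilde B_L$ from these functions by the same formulas as before, with $L$ in place of $J$ and $s=0$.

The map $q_k\mapsto\gamma_k$ is an average, so $|\widetilde\gamma_k-\gamma_k|\le\epsilon$. Hence $|\widetilde v-v|+|\widetilde w-w|\lesssim\sqrt{J\epsilon}$, and $|\widetilde w|\ge c_1/2$ if $\epsilon_0$ is small. The equation for $\chi_k$ gives $(D+\lambda_k)\chi_k\le\lambda_k+\lambda_0$, so $\chi_k\le2\sqrt{\lambda_0/D}$. Since $\theta_k=\chi_kv_k/|w|$ for $k\ge1$, we obtain
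\begin{equation*}
|\widetilde\theta_0-\theta_0|^2\lesssim J\epsilon,\qquad D|\widetilde\theta_k-\theta_k|^2\lesssim J\epsilon\lambda_0\quad(1\le k\le L).
\end{equation*}
As $H+\lambda_L\preceq3D$, it follows that
\begin{equation*}
\bigl\|(H+\lambda_L)^{1/2}(\widetilde R-R)\mathbb A^{-1/2}\bigr\|^2\lesssim J\epsilon\sum_{k=0}^L\frac{\lambda_0}{\lambda_k}\lesssim\epsilon_0 .
\end{equation*}
Fix $\epsilon_0$ so that the left-hand side is at most $c/4$. The triangle inequality and \eqref{eq:main} then give
\begin{equation}\label{eq:pert}
\tfrac c4(H+\lambda_L)^{-1}\preceq\widetilde B_L\preceq4C(H+\lambda_L)^{-1}.
\end{equation}

For $k=0,1,\dots,J$ in turn, we solve $(H+\lambda_k)\chi_k=\lambda_k1_\Omega$ by PCG with zero initial guess, and truncate the result to $[0,1]$. For $k\le1$ we precondition by $D^{-1}$, using $D/2\preceq H+\lambda_k\preceq3D$. For $k\ge2$ we precondition by $\widetilde B_{k-1}$. By \eqref{eq:pert} and $\lambda_{k-1}=2\lambda_k$, all condition numbers are bounded by an absolute constant.

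The squared energy norm of the initial error is $\lambda_k\sum_x\chi_k(x)\le\lambda_kN$, and $D\preceq2^k(H+\lambda_k)$. Reducing the energy norm by the factor $\epsilon/\sqrt N$ therefore ensures \eqref{eq:acc} at level $k$. This takes $O(\log N)$ iterations, each with $O(J)$ FFTs. There are $J+1=O(\log N)$ levels, so the total cost is $O(N\log^4N)$. Finally, put $\widetilde B=\widetilde B_J$. The spectral inclusion follows from \eqref{eq:pert} and \eqref{eq:lmin}, and the cost of a solve follows from the standard PCG estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fem}]
Identify $u\in S_h$ with its coefficient vector $U$, so that $h^d|U|^2\simeq\|u\|^2$. We apply Lemma \ref{lem:fict} with
\begin{equation*}
\mathscr X=S_h\times\R^{\Omega_h},\qquad
\mathbb A=h^d\bigl(\Lambda_hI\oplus\widetilde B^{-1}\bigr),\qquad
R(u_0,g)=u_0+\Pi g,\qquad M=A_h .
\end{equation*}
Then $R\mathbb A^{-1}R^*=B_h$, and $\widetilde B^{-1}\simeq T_h$ by Theorem \ref{thm:cost}. The first two bounds of Lemma \ref{lem:transfer} give the first hypothesis. The third bound gives the second hypothesis, with $f=(u-\Pi Eu,Eu)$.
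\end{proof}

\section{Examples and extensions}\label{sec6}
\subsection{Domain dependence of the Poisson preconditioner}\label{sec6.1}
Take $\rho$ constant on the unit ball, with $1/\delta$ an integer. Mesh the unit cube so that the hyperplanes $x_1\in\delta\Z$ are resolved, and constrain the vertices on them. The stiffness and mass matrices of the Laplacian then satisfy $K_h\succeq\delta^{-2}M_h$. Hence the preconditioner of \cite{lnzz} is equivalent to $\delta^2M_h^{-1}$.

The hyperplanes have measure zero, so the spaces $S_h$ become dense in $L^2$ of the cube as $h\to0$. The extreme eigenvalues of $M_h^{-1}A_h$ therefore tend to the ends of the spectrum of the bounded operator $H$ on the cube. The lower end is $O(1)$, as a fixed smooth test function shows. The upper end is at least $\lambda_0\simeq\delta^{-2}$, by the Riemann--Lebesgue lemma. Thus, for small $h$, the condition number is at least of order $\delta^{-2}$, as it is without preconditioning. The bound of Theorem \ref{thm:fem} is uniform on this family.

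\subsection{Kernel classes}\label{sec6.2}
Assumption \ref{ass} holds in each of the following cases, and it is preserved under sums of kernels.
\begin{itemize}
\item[(a)] Let $\mu(dz)=2\delta^{-d-2}\rho(z/\delta)\,dz$, where $\rho\geq0$ is even and supported in the unit ball, $\|\rho\|_{L^1}\le M_\rho$, and $\rho\ge\rho_*>0$ for $|z|<r_*$. By \cite[Lemma 3.1]{lnzz}, $\Psi(\xi)\ge c_*|\xi|^2/(1+\delta^2|\xi|^2)$ with $c_*=c_*(d,\rho_*,r_*)>0$. Since $\Lambda_h\le2M_\rho\min\{\delta^{-2},h^{-2}\}$, we may take $\eta=c_*/(4M_\rho)$ for all $h$ and $\delta$.
\item[(b)] Let $\mu$ have any even integrable density. By the Riemann--Lebesgue lemma, $\eta=1/2$ is admissible for all sufficiently small $h$.
\item[(c)] Let $\mu$ be rotation invariant and $d\ge2$. For a unit vector $e$, consider the mean of $(1-\cos\xi\cdot\zeta)(e\cdot\zeta)^2$ over the sphere $|\zeta|=1$. It is positive for $\xi\ne0$, comparable to $|\xi|^2$ near the origin, and tends to $1/d$ at infinity, uniformly in $e$. It is therefore comparable to $\min\{1,|\xi|^2\}$. Integration in the radius shows that $\eta$ depends only on $d$.
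\end{itemize}
The computation in (c) also shows that, for radial kernels, the bond-based peridynamic energy $\frac12\int\|\Delta_zu\cdot z/|z|\|^2\mu(dz)$ is equivalent to $\sum_ja(u_j)$, with constants depending only on $d$. Hence Theorem \ref{thm:fem}, applied to each component, also covers that model with Dirichlet volume constraints.

Theorem \ref{thm:cost} extends to matrices $(t_{x-y})_{x,y\in\Omega}+V$ with a real even stencil of either sign, provided that $t_0\ge\sum_{z\ne0}|t_z|$. Following Gremban \cite{gremban}, we work on $\G\times\Z/2\Z$ with the set $\Omega\times\Z/2\Z$. The weight $|t_z|$ is placed at $(z,0)$ if $t_z<0$ and at $(z,1)$ if $t_z>0$, and the diagonal excess is added to $V$. The bound \eqref{eq:lmin} is unchanged. Both the operator and its preconditioner commute with the exchange of the two copies, and on odd functions the operator is the given matrix.

\subsection{Unbounded generators}
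Since the constants are absolute, Theorem \ref{thm:main} passes to limits such as the Laplacian and the fractional Laplacian.

\begin{corollary}\label{cor:levy}
Let $A\ne0$ be the Fourier multiplier on $\R^d$ with symbol $\xi^TQ\xi+\Psi(\xi)$, where $Q\succeq0$ and $\Psi$ is as in \eqref{eq:a} or zero. Let $\Omega$ be a bounded open set. Let $H$ be the operator of the closed form $\cE(u)=\|A^{1/2}u\|^2$ on the functions of finite energy that vanish almost everywhere outside $\Omega$. For $k\in\Z$, put $\lambda_k=2^{-k}$, $w_k=\chi_k^2q_k\sqrt{\gamma_k}$ and $\theta_k=w_k/|w|$. Then, with absolute constants,
\begin{equation*}
cH^{-1}\preceq\sum_{k\in\Z}\theta_k(A+\lambda_k)^{-1}\theta_k\preceq CH^{-1}.
\end{equation*}
\end{corollary}
\begin{proof}
For $j\ge1$, the operator $A^{(j)}=2^j(I-e^{-2^{-j}A})$ has the form \eqref{eq:A} with total rate $2^j$. Its symbol increases to that of $A$, and $H^{(j)}\succeq H^{(1)}$ is coercive. By monotone convergence of forms \cite{simon}, the resolvents and the inverses of $H^{(j)}$ converge strongly to those of $H$.

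Take $J=2j$ and label the levels by $-j\le k\le j$. Along a subsequence, $\chi_k^{(j)}\to\chi_k$ and $\gamma_k^{(j)}\to\gamma_k$ almost everywhere, for each $k$. By \eqref{eq:wiener} and monotonicity, the levels with $|k|\ge L$ contribute at most $(1+C_1)\bigl((q_{-L}^{(j)})^2+(\chi_L^{(j)})^2\bigr)$ to $|w^{(j)}|^2$. The limits $q_{-L}$ and $\chi_L$ decrease to zero almost everywhere on $\Omega$ as $L\to\infty$. Hence $|w^{(j)}|\to|w|\ge c_1$ and $\theta_k^{(j)}\to\theta_k$ almost everywhere.

The upper bound in \eqref{eq:main} now passes to the limit for each finite partial sum. In the first inequality of \eqref{eq:split}, keep finitely many levels and replace $A^{(j)}$ on the left by $A^{(i)}$, with $i\le j$. Letting $j\to\infty$ and then $i\to\infty$ gives $\sum_k(\cE(\theta_ku)+\lambda_k\|\theta_ku\|^2)\lesssim\cE(u)$. The lower bound follows by applying the Cauchy--Schwarz inequality to $\ip{r}{u}=\sum_k\ip{\theta_kr}{\theta_ku}$ with $u=H^{-1}r$.
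\end{proof}

\subsection{Heterogeneous kernels}
Lemmas \ref{lem:cutoff} and \ref{lem:hardy} do not use translation invariance. They alone reduce the constrained problem to unconstrained shifted problems for any symmetric kernel, at the price of a factor $J$.

\begin{proposition}\label{prop:het}
Let $A$ be the Laplacian of a finite weighted graph whose weighted degrees are at most $\lambda_0$. Define $H$, $D$ and $\chi_k$ as before, and assume that $H$ is positive definite. Then, for $J\ge1$,
\begin{equation*}
\tfrac1{146}(H+\lambda_J)^{-1}\preceq D^{-1}+\sum_{k=0}^J\chi_k(A+\lambda_k)^{-1}\chi_k\preceq(J+4)(H+\lambda_J)^{-1}.
\end{equation*}
\end{proposition}
\begin{proof}
By duality, \eqref{eq:cutoff} gives $\chi_k(A+\lambda_k)^{-1}\chi_k\preceq(H+\lambda_k)^{-1}$. Together with $H+\lambda_J\preceq3D$, this proves the upper bound.

On $\Omega$, put $\zeta_0=q_1$, $\zeta_k=\chi_{k-1}-\chi_{k+1}$ for $0<k<J$, and $\zeta_J=\chi_{J-1}$. Then $0\le\zeta_k\le1$, $\sum_{k\ge1}\zeta_k\le2$, and $u=q_0u+\sum_k\chi_k\zeta_ku$. By \eqref{eq:Achi}, the function $\zeta_k(H+\lambda_k)\zeta_k$ is at most $6\lambda_{k+1}q_{k+1}^2$ for $0<k<J$, and at most $3\lambda_J$ for $k=J$. We use \eqref{eq:gs} for $k\ge1$ and $A+\lambda_0\preceq6\lambda_1I$ for $k=0$. This gives
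\begin{equation*}
\ip{Dq_0u}{q_0u}+\sum_{k=0}^J\ip{(A+\lambda_k)\zeta_ku}{\zeta_ku}\le2\cH(u)+6\int Wu^2+3\lambda_J\|u\|^2 .
\end{equation*}
The lower bound follows from Lemmas \ref{lem:hardy} and \ref{lem:fict}.
\end{proof}

\section{Conclusions}\label{sec7}
For symmetric translation-invariant nonlocal diffusion, the effect of an arbitrary volume constraint and an arbitrary nonnegative reaction term is captured, up to absolute constants, by diagonal scalings of unconstrained resolvents. On Cartesian grids this yields a deterministic solver of nearly linear cost, with an iteration count independent of the kernel, the horizon, the mesh and the domain. Continuous linear elements inherit the spectral bound under Assumption \ref{ass}.

Some limitations remain. The constants produced by our proof are large, and we report no numerical experiments. The cost is measured by the size of a bounding grid. On unstructured meshes, the cost of multiplying by $A_h$ must be added to that of the preconditioner. Finally, the absolute bound concerns Dirichlet constraints; Neumann constraints and broken bonds are not covered by it.

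\begin{thebibliography}{99}\small
\bibitem{du2012} Q. Du, M. Gunzburger, R. B. Lehoucq and K. Zhou, Analysis and approximation of nonlocal diffusion problems with volume constraints, \emph{SIAM Rev.} 54 (2012), 667--696.
\bibitem{silling} S. A. Silling, Reformulation of elasticity theory for discontinuities and long-range forces, \emph{J. Mech. Phys. Solids} 48 (2000), 175--209.
\bibitem{chendeng} M. Chen and W. Deng, Convergence analysis of a multigrid method for a nonlocal model, \emph{SIAM J. Matrix Anal. Appl.} 38 (2017), 869--890.
\bibitem{hlns} X. Huang, X.-L. Lin, M. K. Ng and H.-W. Sun, Spectral analysis for preconditioning of multi-dimensional Riesz fractional diffusion equations, arXiv:2102.01371.
\bibitem{zssz} J. Zhang, T. Sun, H. Sun and J. Zhang, Spectral analysis of $\tau$-preconditioners for two-level Toeplitz systems with applications in nonlocal diffusion models, \emph{J. Sci. Comput.} 106 (2026), 21.
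\bibitem{nsv} D. Noutsos, S. Serra Capizzano and P. Vassalos, Matrix algebra preconditioners for multilevel Toeplitz systems do not insure optimal convergence rate, \emph{Theoret. Comput. Sci.} 315 (2004), 557--579.
\bibitem{huangsun} X. Huang and H.-W. Sun, A preconditioner based on sine transform for two-dimensional Riesz space fractional diffusion equations in convex domains, arXiv:2102.11576.
\bibitem{bnwx} J. P. Borthagaray, R. H. Nochetto, S. Wu and J. Xu, Robust BPX preconditioner for fractional Laplacians on bounded Lipschitz domains, \emph{Math. Comp.} 92 (2023), 2439--2473.
\bibitem{pw} W. Proskurowski and O. Widlund, On the numerical solution of Helmholtz's equation by the capacitance matrix method, \emph{Math. Comp.} 30 (1976), 433--468.
\bibitem{ky} R. Kornhuber and H. Yserentant, Multilevel methods for elliptic problems on domains not resolved by the coarse grid, \emph{Contemp. Math.} 180 (1994), 49--60.
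\bibitem{st} D. A. Spielman and S.-H. Teng, Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems, \emph{SIAM J. Matrix Anal. Appl.} 35 (2014), 835--885.
\bibitem{jlt} A. Jambulapati, J. Li and K. Tian, Radial isotropic position via an implicit Newton's method, arXiv:2504.05687.
\bibitem{lnzz} J. Lu, Y. Nie, H. Zhang and P. Zhang, A mesh- and horizon-robust preconditioner for finite element discretizations of volume-constrained nonlocal diffusion problems, arXiv:2609.24143.
\bibitem{ngpan} M. K. Ng and J. Pan, Approximate inverse circulant-plus-diagonal preconditioners for Toeplitz-plus-diagonal matrices, \emph{SIAM J. Sci. Comput.} 32 (2010), 1442--1464.
\bibitem{fm} M. Filoche and S. Mayboroda, Universal mechanism for Anderson and weak localization, \emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 14761--14766.
\bibitem{bgr} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, \emph{Ann. Probab.} 38 (2010), 1901--1923.
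\bibitem{dtty} Q. Du, Y. Tao, X. Tian and J. Yang, Asymptotically compatible discretization of multidimensional nonlocal diffusion models and approximation of nonlocal Green's functions, \emph{IMA J. Numer. Anal.} 39 (2019), 607--625.
\bibitem{lmgz} Y. Li, J. Meng, Z. Guo and J. Zhang, Fast and scalable multi-GPU sliced FFT solvers for asymptotically compatible discretizations of 3D nonlocal diffusion problems, arXiv:2610.28372.
\bibitem{ab} S. Andres and M. T. Barlow, Energy inequalities for cutoff functions and some applications, \emph{J. Reine Angew. Math.} 699 (2015), 183--215.
\bibitem{cxyyz} Y. Chen, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Capacitary trapping and Brownian escape: a sharp Hardy principle for absorbing media, arXiv:2608.26663.
\bibitem{cfxyyz} Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Sharp fractional capacitary-distance Hardy inequalities, arXiv:2611.22706.
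\bibitem{mazya} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.
\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{xu} J. Xu, The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids, \emph{Computing} 56 (1996), 215--235.
\bibitem{gremban} K. D. Gremban, \emph{Combinatorial Preconditioners for Sparse, Symmetric, Diagonally Dominant Linear Systems}, PhD thesis, Carnegie Mellon University, 1996.
\bibitem{simon} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978), 377--385.
\end{thebibliography}

\end{document}
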